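\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\title{Does the Free Will Theorem Need MIN?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\PPP}{\mathbb{P}}
\newcommand{\EEE}{\mathbb{E}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ac}{\mathfrak a}
\newcommand{\bc}{\mathfrak b}
\newcommand{\ve}{\mathbf e}
\newcommand{\vm}{\mathbf m}
\newcommand{\vr}{\mathbf r}

\begin{document}
\maketitle

Goldstein, Tausk, Tumulka, and Zangh\`\i\ \cite{GTTZ} have shown that the free will theorem of Conway and Kochen \cite{CK06,CK09} does not extend to stochastic models. Reading the axiom MIN as parameter independence, they exhibit stochastic models that satisfy SPIN, TWIN, and MIN, and conclude that no way of giving the randomness in advance can preserve all three. On both sides of this dispute MIN is a postulate, suggested by relativity but not derived from it, and a defender of determinism may simply decline it. We show that MIN can be derived, that parameter independence is exactly what the derivation yields, and that less than MIN suffices to exclude deterministic models.

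The derivation compares $n$ copies of the experiment, moving in different directions, and uses two conditions. ``SYM'' says that each copy is governed by the same model, whatever its motion and whatever is chosen in the other copies. ``LOOP'' says that no paradox arises when experimenters base their choices on outcomes in their past light cones. Neither condition by itself forbids an influence of $B$'s choice on $A$'s outcome, and the hidden variables of different copies may be correlated in any way. In two or more space dimensions we prove that, for any stochastic model,
\be\label{claim1}
\text{SYM \&\ LOOP for every $n$}\quad\Leftrightarrow\quad\text{MIN}\,.
\ee
For each fixed $n$, the conjunction of SYM and LOOP is strictly weaker than MIN, and we find the exact amount of parameter dependence that it allows. Nevertheless,
\be\label{claim2}
\begin{gathered}
\text{deterministic model with SPIN \&\ TWIN}\\
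\text{\&\ SYM \&\ LOOP for $n=3$}
\end{gathered}
\quad\Rightarrow\quad\text{contradiction}\,.
\ee
The number 3 cannot be lowered to 2, the number of copies used in the closest earlier argument, Percival's double Bell experiment \cite{Per98,Per99}. We also extend \eqref{claim1} to any number of laboratories. Finally, we describe an infinite arrangement of copies in which SYM can be replaced by bare covariance, ``COV,'' so that the copies are even allowed to influence one another:
\be\label{claim3}
\begin{gathered}
\text{deterministic model of this arrangement}\\
\text{with SPIN \&\ TWIN \&\ COV \&\ LOOP}
\end{gathered}
\quad\Rightarrow\quad\text{contradiction}\,.
\ee
Since the stochastic models of \cite{GTTZ} satisfy SYM and LOOP by \eqref{claim1}, their conclusion is strengthened by \eqref{claim2}: a conversion into a deterministic model with SPIN and TWIN loses not only MIN but also the possibility of running three moving copies, under the same law, without paradox.

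Here is the precise setting. Space-time is Minkowski space $\RRR^{1+d}$, with points $p=(t,\vr)$, speed of light 1, and $d\geq2$ unless stated otherwise. Poincar\'e transformations are proper and orthochronous, and $p\ll q$ means that $q-p$ is timelike and future-directed. An \emph{experiment} consists of a preparation procedure and finitely many laboratories, idealized as distinct points, each with a finite set of settings and a finite set of outcomes. We write $s$ for a list of settings and $o$ for a list of outcomes. As in \cite{GTTZ}, a \emph{stochastic model} consists of a probability space $(\Lambda,\PPP^\Lambda)$, the same for all $s$, and probability distributions $\PPP_s(o|\lambda)$, measurable in $\lambda$. It is \emph{deterministic} if each of these distributions is concentrated on one $o$.

The experiment of Conway and Kochen has two laboratories, which we place at $A=(0,-\ve)$ and $B=(0,\ve)$, with $\ve$ the unit vector along the $r_1$ axis. The setting $\ac=(x,y,z)$ at $A$ is one of 40 orthogonal triples of directions, and the setting $\bc=w$ at $B$ is one of 33 directions. SPIN requires $O_A\in\{011,101,110\}$ and $O_B\in\{0,1\}$. TWIN requires that if $w$ belongs to the triple, then $O_B$ equals the corresponding digit of $O_A$. According to quantum mechanics, the probability that the 0 of $O_A$ is at $x$ and $O_B=0$ is $\frac13(w\cdot x)^2$, the probability that it is at $x$ and $O_B=1$ is $\frac13[1-(w\cdot x)^2]$, and likewise for $y$ and $z$. These \emph{quantum data} obey SPIN and TWIN, and each of their marginals is independent of the distant setting.

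We measure the influence of $B$'s choice on $A$'s outcome by
\be\label{Delta}
\Delta_A(\lambda)=\max_{\ac,\bc,\bc'}\ \frac12\sum_{O_A}
\bigl|\PPP_{\ac\bc}(O_A|\lambda)-\PPP_{\ac\bc'}(O_A|\lambda)\bigr|\,,
\ee
and define $\Delta_B$ by exchanging the roles of the laboratories. By MIN we mean parameter independence, i.e., $\Delta_A=\Delta_B=0$ for almost every $\lambda$. The only fact we need about the 40 triples and 33 directions is the one proved in \cite{CK09} from Peres's version \cite{Peres} of the Kochen--Specker theorem: \emph{no pair of functions $O_A=\theta_A(\ac)$, $O_B=\theta_B(\bc)$ obeys SPIN and TWIN for all $\ac$ and $\bc$}. In a deterministic model $\Delta_A$ and $\Delta_B$ take only the values 0 and 1, so a deterministic model with SPIN and TWIN has
\be\label{KS}
\Delta_A(\lambda)+\Delta_B(\lambda)\geq1\quad\text{for almost every }\lambda\,.
\ee

How should relativistic symmetry be imposed on a model? An \emph{arrangement} of $n$ copies consists of the images of the whole experiment, preparation included, under Poincar\'e transformations $g_1,\dots,g_n$ such that no two laboratories coincide. It is itself an experiment. We call a model for it a \emph{joint model}, denote its probability space by $(\Omega,\PPP^\Omega)$, and write $s^i$ and $o^i$ for the settings and outcomes of the $i$-th copy.
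\begin{quotation}
\noindent SYM: For each $i$, the distribution of $o^i$ given $\omega$ depends on $s$ only through $s^i$. Moreover, there is a random variable $\lambda_i:\Omega\to\Lambda$ with distribution $\PPP^\Lambda$ such that
\be\label{SYM}
\EEE\bigl[\,\PPP_{s^i}(o^i|\omega)\,\big|\,\lambda_i\bigr]=\PPP_{s^i}(o^i|\lambda_i)\,,
\ee
with the given model on the right-hand side.
\end{quotation}
Nothing is assumed about the joint distribution of $\lambda_1,\dots,\lambda_n$, or about the correlations between copies that remain when $\omega$ is given. In particular, $\omega$ may contain a hidden temporal order shared by all copies.

What does the absence of paradoxes require? A \emph{rule} $\pi$ specifies the setting of each laboratory $L$ as a function of the outcomes of the laboratories $L'\ll L$. It can be implemented by ordinary signals. If the experimenters follow $\pi$, then a history with outcomes $o$ has settings $\pi(o)$, and the model assigns to it the probability $\PPP_{\pi(o)}(o|\omega)$.
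\begin{quotation}
\noindent LOOP: For almost every $\omega$ and every rule $\pi$,
\be\label{LOOP}
\sum_o\PPP_{\pi(o)}(o|\omega)=1\,.
\ee
\end{quotation}
For a deterministic joint model this says that exactly one history agrees with both the model and the rule. A model is said to satisfy \emph{SYM and LOOP for $n$} if every arrangement of $n$ copies has a joint model with these two properties.

There is a simple sufficient condition for \eqref{LOOP}. Fix $\omega$, and call an enumeration $L_1,\dots,L_m$ of the laboratories \emph{causal} if $L_j\ll L_k$ implies $j<k$ and if, for each $k$, the joint distribution of the first $k$ outcomes depends only on the first $k$ settings. \emph{If a causal enumeration exists, then \eqref{LOOP} holds.} Indeed, the settings prescribed by $\pi$ do not involve the last outcome, so we can sum over that outcome. What remains is the distribution of the first $m-1$ outcomes, which depends only on the first $m-1$ settings. Repeating this step $m$ times leaves 1.

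This already proves the implication ``$\Leftarrow$'' in \eqref{claim1}. Given a model with MIN and any arrangement, take the \emph{product model}, in which $\omega=(\lambda_1,\dots,\lambda_n)$ has independent entries and $\PPP_s(o|\omega)=\prod_i\PPP_{s^i}(o^i|\lambda_i)$. It satisfies SYM, and by MIN every enumeration in order of time is causal for almost every $\omega$.

The converse rests on an inequality that holds for each $\omega$ separately. Fix an $\omega$ for which \eqref{LOOP} holds for all rules. Suppose that $n\geq2$ and that $S_1,\dots,S_n$, $T_1,\dots,T_n$ are disjoint sets of laboratories such that
\be\label{crown}
L\ll L'\quad\text{whenever } L\in S_i,\ L'\in T_j,\ i\neq j\,.
\ee
Fix the settings outside $T_1\cup\dots\cup T_n$. Give each $T_i$ two lists of settings to choose from, labeled by $\beta_i=\pm1$, and write $\PPP_\beta$ for the resulting distribution of the outcomes. Let $f_i$ be any function of the outcomes in $S_i$ with values $\pm1$. Let $\langle\,\cdot\,\rangle$ denote the average when $\beta$ is uniform on $\{\pm1\}^n$ and $o$ has distribution $\PPP_\beta$. We claim that
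\be\label{ineq}
\sum_{i=1}^n\langle\beta_if_i\rangle\leq1\,.
\ee

To prove this, take a set $I=\{i_1,\dots,i_k\}$ of $k\geq2$ indices, put $i_0=i_k$, and fix $\beta_j$ for $j\notin I$. For each choice of signs $\varepsilon_1,\dots,\varepsilon_k$, the prescription
\be\label{cycle}
\beta_{i_l}=\varepsilon_l\,f_{i_{l-1}}(o)\,,\qquad l=1,\dots,k\,,
\ee
is a rule, by \eqref{crown}. Multiply the corresponding equation \eqref{LOOP} by $\varepsilon_1\cdots\varepsilon_k$ and sum over the signs. The right-hand side becomes 0. On the left, for each fixed $o$, \eqref{cycle} is a bijection between the lists $\varepsilon$ and the lists $(\beta_i)_{i\in I}$, under which $\varepsilon_1\cdots\varepsilon_k=\prod_{i\in I}\beta_if_i(o)$. Averaging also over the $\beta_j$ with $j\notin I$, we obtain
\be\label{parity}
\Bigl\langle\prod_{i\in I}\beta_if_i\Bigr\rangle=0\qquad\text{whenever }|I|\geq2\,.
\ee
Expanding a product of nonnegative factors now gives
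\be
0\leq\Bigl\langle\prod_{i=1}^n(1-\beta_if_i)\Bigr\rangle=1-\sum_{i=1}^n\langle\beta_if_i\rangle\,,
\ee
which is \eqref{ineq}. Note that the same bijection shows, without any use of LOOP, that the left-hand sides of \eqref{LOOP} for the $2^k$ rules \eqref{cycle} have average 1. It would thus have been enough to assume that each is at least 1. For a deterministic joint model this means merely that some consistent history exists (compare \cite{BT}).

The pattern \eqref{crown} can be realized with moving copies of the experiment. Let $\vm_1,\dots,\vm_n$ be equally spaced unit vectors in a plane. For the $i$-th copy, rotate $\ve$ into $\vm_i$ and then boost along $\vm_i$ with velocity $v$. With $\gamma=(1-v^2)^{-1/2}$, the laboratories are at
\be\label{star}
A_i=-\gamma\,(v,\vm_i)\,,\qquad B_i=\gamma\,(v,\vm_i)\,.
\ee
For $i\neq j$ we have $B_j-A_i=\gamma\,(2v,\vm_i+\vm_j)$ and $|\vm_i+\vm_j|\leq2\cos(\pi/n)$. So if $v>\cos(\pi/n)$, then \eqref{crown} holds with $S_i=\{A_i\}$ and $T_i=\{B_i\}$. With $-v$ in place of $v$, it holds with $S_i=\{B_i\}$ and $T_i=\{A_i\}$.

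Consider a joint model with SYM and LOOP for the first of these two arrangements. For each $i$, choose $\ac_i,\bc_i^+,\bc_i^-$ attaining the maximum in \eqref{Delta} at $\lambda_i$, and let $f_i(O_A)$ be the sign of the corresponding difference of probabilities. Taking the first maximizer in a fixed list, and the sign $+1$ in case of a zero, makes these choices measurable functions of $\lambda_i$. By the first part of SYM,
\be
\langle\beta_if_i\rangle=\frac12\sum_{O_{A_i}}f_i(O_{A_i})
\Bigl[\PPP_{\ac_i\bc_i^+}(O_{A_i}|\omega)-\PPP_{\ac_i\bc_i^-}(O_{A_i}|\omega)\Bigr]\,.
\ee
By \eqref{SYM}, the conditional expectation of this quantity given $\lambda_i$ is $\Delta_A(\lambda_i)$. Integrating \eqref{ineq} over $\omega$, and doing the same for the second arrangement, we find that \emph{every model with SYM and LOOP for $n$ satisfies}
\be\label{bound}
\int_\Lambda\Delta_A\,\mathrm d\PPP^\Lambda\leq\frac1n\,,\qquad
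\int_\Lambda\Delta_B\,\mathrm d\PPP^\Lambda\leq\frac1n\,.
\ee
Letting $n\to\infty$ completes the proof of \eqref{claim1}. For $n=3$, \eqref{KS} and \eqref{bound} give $1\leq\frac23$, which proves \eqref{claim2}. Only two arrangements were needed for this, each consisting of three copies that move, $120^\circ$ apart, at a little more than half the speed of light.

Three examples show that these results are sharp. All of them reproduce the quantum data, and all are built from the following deterministic model, which we call ``$B$ first.'' Its hidden variable is a pair of independent uniform random numbers. The first number selects $O_B$ according to its quantum marginal, and the second selects $O_A$ according to its quantum conditional distribution given $\ac$, $\bc$, and $O_B$. Here $\Delta_B=0$, and hence $\Delta_A=1$ almost everywhere by \eqref{KS}. The model ``$A$ first'' is defined in the same way. The \emph{fair model} is the deterministic model whose hidden variable also includes a fair coin that decides between the two.

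As a first example, use ``$B$ first'' with probability $1/n$, and otherwise use the quantum data themselves, with no further hidden variable. Then $\int\Delta_A\,\mathrm d\PPP^\Lambda=1/n$. In any arrangement of $n$ copies, let $\omega$ select one copy $j$ uniformly at random to follow ``$B$ first,'' and let the others follow the quantum data independently. This joint model satisfies SYM. It satisfies LOOP because ordering the laboratories by time, in a frame in which $B_j$ precedes $A_j$, gives a causal enumeration. Thus the constant in \eqref{bound} is optimal, and SYM and LOOP for a fixed $n$ do not imply MIN.

As a second example, \emph{the fair model satisfies SYM and LOOP for $n=2$}. Given two copies and a value of each coin, form a directed graph on the four laboratories, with an arrow from $L$ to $L'$ whenever $L\ll L'$, and an extra arrow in each copy from the laboratory that goes first to the other one. Denote the extra arrows by $X\to X'$ and $Y\to Y'$. Since $\ll$ is a strict partial order and the laboratories of one copy are spacelike separated, a cycle must use both extra arrows. It therefore requires
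\be\label{twocycle}
X'\ll Y\quad\text{and}\quad Y'\ll X\,.
\ee
Suppose that \eqref{twocycle} holds. A cycle with only the first extra arrow reversed would require $X\ll Y$, giving $Y'\ll Y$. One with only the second reversed would require $Y\ll X$, giving $X'\ll X$. One with both reversed would require $X\ll Y'$, giving $X\ll X$. All of these are impossible, so at most one of the four combinations of coins produces a cycle. We can avoid that combination by making the two fair coins either always equal or always opposite. Take the remaining random numbers to be independent. Then SYM holds, and every enumeration compatible with the acyclic graph is causal. Hence \eqref{claim2} is false for two copies.

As a third example, \emph{for $d=1$ the fair model satisfies SYM and LOOP for every $n$}, even if reflected copies are admitted. Let a single fair coin, common to all copies, select one of the functions $t-r_1$ and $t+r_1$. Order the laboratories by that function, breaking ties arbitrarily, and in each copy let the earlier laboratory go first, using independent random numbers. This enumeration is causal. The two functions put any spacelike pair in opposite orders, so the coin of each copy is fair and SYM holds. Thus \eqref{claim1} and \eqref{claim2} depend on the existence of a second space dimension.

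What takes the place of MIN when there are more laboratories, in arbitrary positions? A null hyperplane is the zero set of a function $u(t,\vr)=t-\vm\cdot\vr-c$ with $|\vm|=1$. Its past side is $u<0$ and its future side is $u>0$.
\begin{quotation}
\noindent MIN$^*$: For every null hyperplane that contains no laboratory, and for almost every $\lambda$, the joint distribution of the outcomes on the past side does not depend on the settings on the future side.
\end{quotation}
For two spacelike separated laboratories this is MIN. In general it is a form, for fixed $\lambda$, of the constraints imposed on observed probabilities in \cite{HR,EMHRH}, which leave room for the ``jamming'' of correlations \cite{GPR}. We claim that, for any model of any experiment,
\be\label{claim4}
\text{SYM \&\ LOOP for every $n$}\quad\Leftrightarrow\quad\text{MIN$^*$}\,.
\ee

For ``$\Leftarrow$,'' take the product model and choose $\vm$ so that $t-\vm\cdot\vr$ has different values at all laboratories of the arrangement. This is possible because, for $d\geq2$, each pair of laboratories excludes only a nowhere dense subset of the unit sphere. Enumerate the laboratories by increasing value. This order extends $\ll$, and every initial segment is cut off by a null hyperplane. The preimage of that hyperplane under $g_i$ is again a null hyperplane, so MIN$^*$, applied in each copy, shows that the enumeration is causal.

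For ``$\Rightarrow$,'' we need a more flexible version of \eqref{star}. Suppose that $h$ is a Poincar\'e transformation for which there are a number $R>1$ and a future-directed null vector $\ell$ with
\be\label{boost}
R^{-N}h^Np\to u(p)\,\ell\quad\text{as }N\to\infty\,,\quad\text{for every }p\,.
\ee
Let $k_1,\dots,k_n$ be Poincar\'e transformations whose linear parts carry $\ell$ into pairwise non-parallel vectors $\ell_1,\dots,\ell_n$, and put $g_i=k_ih^N$. If $u(p)<0<u(q)$, then
\be\label{limit}
R^{-N}(g_jq-g_ip)\to u(q)\,\ell_j+|u(p)|\,\ell_i\,,
\ee
and for $i\neq j$ the limit is timelike and future-directed. So for large $N$, \eqref{crown} holds with $S_i$ and $T_i$ the images under $g_i$ of the laboratories on the past and the future side. Laboratories of different copies are then distinct, since after division by $R^N$ they tend to nonzero multiples of different $\ell_i$.

Now, given a null hyperplane, choose coordinates in which $u=t-r_1$. The boost $h$ that multiplies $t-r_1$ by $R$ and $t+r_1$ by $1/R$ satisfies \eqref{boost} with $\ell=\frac12(1,-\ve)$, and for the $k_i$ we can take rotations. The proof of \eqref{bound} applies unchanged, with the laboratories on the past side in the role of $A$ and those on the future side in the role of $B$. The resulting bound $1/n$, valid for every $n$, gives MIN$^*$ and proves \eqref{claim4}. Since \eqref{limit} is uniform on compact sets, the same argument yields \eqref{bound}, and hence \eqref{claim2}, when $A$ and $B$ are not points but compact regions in the wedges $r_1<-|t|$ and $r_1>|t|$.

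One may object that SYM is more than a symmetry, since it also says that a copy is unaffected by the other copies. For finite arrangements, something of this kind is needed. The sum of the four-velocities of the copies defines a frame in a covariant way, and letting the earlier laboratory in that frame go first (and $A$ in case of a tie) gives a deterministic joint model with LOOP. This is in the spirit of the proposal \cite{DGNSZ} to extract a preferred foliation from the wave function. We now describe an arrangement for which no such construction is possible.

By a theorem of Margulis \cite{Mar} (see also \cite{Drumm}), there is a group $\Gamma$ of Poincar\'e transformations of $\RRR^{1+2}$ that acts freely and properly discontinuously and whose linear parts form a Schottky group on two generators, isomorphic to $\Gamma$. We use two standard properties of such a Schottky group: each element other than the identity is a boost in a suitable frame, and each null direction has an infinite orbit. Pick $h\in\Gamma$ other than the identity. After a choice of frame and of origin, $h$ acts by
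\be\label{screw}
t-r_1\mapsto R\,(t-r_1)\,,\qquad t+r_1\mapsto R^{-1}(t+r_1)\,,\qquad r_2\mapsto r_2+\alpha\,,
\ee
with $R>1$. (A translation in the $(t,r_1)$ plane can be absorbed into the origin, because the boost fixes no nonzero vector of that plane.) Since the action is free and properly discontinuous, some coordinate ball around the origin has pairwise disjoint images under $\Gamma$. Conjugating $\Gamma$ by a dilation preserves the form of \eqref{screw} and makes this ball as large as we wish. For $d>2$, let $\Gamma$ act trivially on the remaining coordinates. We may thus assume that the images under $\Gamma$ of the entire Conway--Kochen experiment, with its laboratories at $(0,\mp\ve)$, occupy disjoint regions. Only finitely many of them meet any bounded set. These copies, one for each $g\in\Gamma$, form our arrangement.

A joint model now assigns to each $\omega$ and each infinite list $s$ a probability measure $\PPP_s(\,\cdot\,|\omega)$ on infinite lists of outcomes, measurably in $(s,\omega)$. The outcomes of a copy may depend on the settings of all copies. We require LOOP only for rules in which all but finitely many settings are constant and only finitely many outcomes are consulted, with the sum in \eqref{LOOP} running over those outcomes. The proof of \eqref{ineq} uses no other rules. Each $g\in\Gamma$ permutes the copies, and so acts on lists of settings and on sets $C$ of lists of outcomes.
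\begin{quotation}
\noindent COV: The group $\Gamma$ acts on $\Omega$, preserving $\PPP^\Omega$, in such a way that $\PPP_{gs}(gC|g\omega)=\PPP_s(C|\omega)$ for all $g$, $s$, $C$, and $\omega$.
\end{quotation}
A particular $\omega$ may break the symmetry; only its distribution is required to be invariant. Independent copies of the quantum data satisfy COV and LOOP. We claim that \emph{in every joint model with COV and LOOP, each copy obeys parameter independence for almost every $\omega$ and almost every choice of the settings in the other copies}, where these settings are taken to be independent and uniform.

Observe first that if $L\ll L'$, then the distribution of the outcome $O_L$ does not depend on the setting at $L'$. For let $s$ and $\tilde s$ differ only at $L'$, fix a value $\kappa$, and consider the rule that uses $s$ if $O_L=\kappa$ and $\tilde s$ otherwise. Then \eqref{LOOP} reads $\PPP_s(O_L=\kappa|\omega)+\PPP_{\tilde s}(O_L\neq\kappa|\omega)=1$, as required.

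Next, let $s$ and $s'$ be two lists of independent uniform settings, independent of each other and of $\omega$. For $g\in\Gamma$, let $D_g(s,s',\omega)$ be the total variation distance between two distributions of the outcome at $gA$: the one for $s$, and the one obtained when the setting at $gB$ is replaced by that of $s'$. By COV, the expectation $\delta$ of $D_g$ does not depend on $g$. By \eqref{screw}, $h^{-1}$ satisfies \eqref{boost} with $u=t+r_1$ and $\ell=\frac12(1,\ve)$, and $u(A)<0<u(B)$. The direction of $\ell$ has an infinite orbit, so for any $n$ the $k_i$ in \eqref{limit} can be chosen in $\Gamma$. We obtain $g_1,\dots,g_n\in\Gamma$ with $g_iA\ll g_jB$ for all $i\neq j$.

Fix $s$, $s'$, and $\omega$, and apply \eqref{ineq} with $S_i=\{g_iA\}$ and $T_i=\{g_iB\}$. Let $g_iB$ choose between its settings in $s$ and in $s'$, and take all other settings from $s$. By the observation above, the distribution of the outcome at $g_iA$ depends on $\beta$ only through $\beta_i$. Taking $f_i$ to be the sign of the difference of the two distributions, we get $\langle\beta_if_i\rangle=D_{g_i}$. Hence $\sum_iD_{g_i}\leq1$, so $\delta\leq1/n$ for every $n$, and $\delta=0$. Each of the finitely many values of $(\ac,\bc,\bc')$ in a given copy has positive probability and is independent of $\omega$ and of the other settings. Therefore $\Delta_A=0$ in that copy, for almost every $\omega$ and almost every choice of the other settings. Using $h$ and $u=t-r_1$ gives $\Delta_B=0$ in the same way, which proves the claim. If the joint model is deterministic and obeys SPIN and TWIN, then by Fubini's theorem we can fix $\omega$ and the other settings so that SPIN, TWIN, and $\Delta_A=\Delta_B=0$ all hold in one copy. This produces functions $\theta_A(\ac)$ and $\theta_B(\bc)$ of the kind that cannot exist, and \eqref{claim3} follows.

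The idea of turning nonlocal influences into a causal loop has a long history. It descends from the classical argument against superluminal signals \cite{Tolman}, and was applied to hidden variables by Percival \cite{Per98,Per99}, following Hardy's argument for a preferred frame \cite{Hardy}. Percival couples two moving Bell experiments, describes each by a random deterministic transfer function, and assumes that the two functions are independent. Our second and third examples show that his conclusion fails without that assumption, both for two copies and in one space dimension; \eqref{claim2} shows that a third copy removes the need for it. Eckstein et al.\ \cite{EMHRH} have recently used two copies to argue that a violation of their no-signalling constraints leads to a paradox or to a failure of the principle of relativity. Their result concerns observed probabilities, and it cannot be applied at fixed $\omega$, since a particular $\omega$ need not be Poincar\'e invariant. The no-go theorem of Gisin \cite{Gisin} and its extension to probabilistic causal models by Rutzinger \cite{Rutz} assume that in every frame an outcome is unaffected by choices that are later in that frame. This is essentially the premise that \eqref{claim1} derives.

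Some of our tools are also known. Condition \eqref{LOOP} and parity identities like \eqref{parity} come from the theory of processes without a predefined causal order \cite{OCB,BW,LO}. The pattern \eqref{crown} is the standard example of a partial order of dimension $n$ \cite{DM}; for its relation to Minkowski space see \cite{Meyer}. That an invariant probability measure cannot select a frame is the point of \cite{BHS}. Our argument does not presuppose that the model contains a frame, or even a hidden order of events.

It is reported in \cite{GTTZ} that Kochen regards parameter independence as too weak a reading of MIN for stochastic models. By \eqref{claim1}, no stronger reading follows from SYM and LOOP. Conversely, every consequence of parameter independence, such as the unpredictability of outcomes for maximally entangled pairs \cite{BKP,CR}, does follow from them. There remain ways to keep determinism. One may accept a preferred foliation that has no invariant distribution, or let $\omega$ depend on the settings, or let the probabilities depend on the procedure by which a setting was chosen. One may also let separately prepared experiments affect one another and declare the infinite arrangement, whose boosts are unbounded, to be unphysical. Stochastic models with parameter independence need none of these.

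\end{document}
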